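\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cD}{\mathscr D}
\newcommand{\cE}{\mathscr E}
\newcommand{\cL}{\mathscr L}
\newcommand{\lstars}{\mathscr{L}^*(s)}

\title[Fr\'echet subalgebras of $\mathscr L^*(s)$]
{Fr\'echet subalgebras of $\mathscr L^*(s)$ via Gram--Schmidt orthogonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathscr L^*(s)$ be the maximal $\mathcal O^*$-algebra on the space $s$ of rapidly
decreasing sequences. Cia\'s used dominating Hilbert norms to characterize the unital
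commutative ${}^*$-subalgebras of $\mathscr L^*(s)$ whose underlying spaces are nuclear
power series spaces of infinite type. We give a short elementary proof of his theorem and
of its version for bounded operators. The Gram--Schmidt process takes the place of the
structure theory of power series spaces, and the embedding is given by an explicit formula.
The proof also shows that commutativity is not needed, and that the underlying space may be
any complemented subspace of $s$.
\end{abstract}

\maketitle

\section{Introduction}

Let $s$ denote the space of rapidly decreasing sequences, regarded as a dense subspace of
$\ell_2$. The linear maps $s\to s$ whose Hilbert space adjoints also map $s$ into $s$ form
a ${}^*$-algebra $\lstars$, the maximal $\mathcal O^*$-algebra on $s$. We always give it
the topology $\tau^*$ recalled in Section~\ref{sec-prelim}. The general theory of such
algebras can be found in Schm\"udgen's book \cite{Sch}, and $\lstars$ itself is studied by
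Cia\'s and Piszczek in \cite{CP}.

Which Fr\'echet ${}^*$-algebras occur inside $\lstars$? Cia\'s \cite[Th.~3.5]{C} answered
this for unital commutative algebras $E$ that are isomorphic, as Fr\'echet spaces, to
nuclear power series spaces of infinite type. Such an algebra embeds as a closed
${}^*$-subalgebra if and only if it has a dominating Hilbert norm whose scalar product
satisfies
\[(xy,z)=(y,x^*z)\qquad(x,y,z\in E),\]
and the image can then be chosen complemented. He also determined when the image can be
chosen to consist of bounded operators \cite[Th.~3.6]{C}.

The proof in \cite{C} draws on two bodies of theory. To place $E$ isometrically inside
$s$, it uses the Vogt--Wagner description of the complemented subspaces of $s$ and two
theorems of Vogt on unitary isomorphisms and orthogonal projections in power series spaces
(see \cite[Th.~2.3 and Lemma~3.12]{C}; cf.\ \cite{V}). To handle the topology of
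$\lstars$, it uses the fact that this space is ultrabornological \cite{CP}, the open
mapping and closed graph theorems for webbed spaces, and Grothendieck's factorization
theorem.

In this paper we prove both theorems without any of these results. The main step is to
orthonormalize the unit vectors of $E$ with respect to the dominating norm. Two one-line
estimates show that the resulting vectors grow polynomially and that the Fourier
coefficients of each $x\in E$ decrease rapidly. This gives mutually adjoint maps
$V\colon E\to s$ and $W\colon s\to E$ with $WV=\id_E$. The embedding and a continuous left
inverse of it are then
\[\Phi(x)\xi=V(x\cdot W\xi),\qquad \Psi(T)=WTV\mathbf 1.\]
The converse implication comes down to the Cauchy--Schwarz inequality. In \cite{C} it is
obtained only for commutative algebras; our estimate needs no such assumption, so
Theorems~\ref{th-main} and~\ref{th-bounded} are stated without it. A few more lines extend
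them to all complemented subspaces of $s$, with or without a basis
(Corollary~\ref{cor-nobasis}). Section~\ref{sec-examples} contains three illustrations.

Several ideas are borrowed. The scalar product \eqref{eq-product}, the representation by
transported left multiplications, and the projection given by evaluation at the unit all
come from \cite{C}. The statement of Lemma~\ref{lem-GS} is essentially the nuclear case of
Vogt's theorem \cite[Th.~2.3]{C}. Our proof of it is modelled on the classical way of
expanding smooth functions in orthogonal polynomials, in which a Markov inequality is
paired with a Jackson inequality; see Zeriahi \cite{Z}. Orthogonalization of bases in
nuclear spaces is also the subject of a paper by Kondakov \cite{K}, whose text we have not
seen, and we claim no priority for that technique.

\section{Preliminaries}\label{sec-prelim}

Scalar products are linear in the first variable. We write $\langle\cdot,\cdot\rangle$ for
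the scalar product of $\ell_2$ and $e_1,e_2,\ldots$ for the unit vectors. The space $s$
consists of the sequences for which all the norms
\[|\xi|_q:=\Big(\sum_{j\in\N}|\xi_j|^2j^{2q}\Big)^{1/2},\qquad q\in\N_0,\]
are finite. Thus $|\cdot|_0$ is the $\ell_2$ norm, and $|\xi|_q=|D^q\xi|_0$, where
$D\xi:=(j\xi_j)_{j\in\N}$. For $N\subset\N$ we put
\[s(N):=\{\xi\in s:\ \xi_n=0\text{ for all }n\notin N\}.\]

Given a nondecreasing sequence $0<\alpha_j\to\infty$, the \emph{power series space of
infinite type} $\Lambda_\infty(\alpha)$ is defined in the same way by the norms
$|x|_{\alpha,q}:=(\sum_j|x_j|^2e^{2q\alpha_j})^{1/2}$. It is nuclear exactly when there is
$c\in\N$ with $j\leq e^{c\alpha_j}$ for all $j$ \cite[Prop.~29.6]{MV}. In that case the
integers $n_j:=j+\lfloor e^{\alpha_j}\rfloor$ increase strictly and satisfy
$e^{\alpha_j}\leq n_j\leq 2e^{c\alpha_j}$. Hence $x\mapsto\sum_jx_je_{n_j}$ is an
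isomorphism
\begin{equation}\label{eq-sN}
\Lambda_\infty(\alpha)\cong s(N),\qquad N:=\{n_j:j\in\N\}.
\end{equation}

\begin{definition}
A continuous norm $\|\cdot\|$ on a Fr\'echet space $E$ is \emph{dominating} if for every
continuous seminorm $p$ on $E$ there is a continuous seminorm $p'$ such that
$p(x)^2\leq\|x\|\,p'(x)$ for all $x\in E$. A \emph{Hilbert norm} is a norm induced by a
scalar product.
\end{definition}

It suffices to test the domination inequality on a fundamental system of seminorms. For
instance, $|\cdot|_0$ is dominating on $s$, because
\begin{equation}\label{eq-CS}
|\xi|_q^2=\langle\xi,D^{2q}\xi\rangle\leq|\xi|_0\,|\xi|_{2q}.
\end{equation}

A linear map $T\colon s\to s$ belongs to $\lstars$ if there is a linear map
$T^*\colon s\to s$ with $\langle T\xi,\eta\rangle=\langle\xi,T^*\eta\rangle$ for all
$\xi,\eta\in s$. This identity shows that $T$ has closed graph, so $T$ is continuous on
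the Fr\'echet space $s$. The topology $\tau^*$ is that of uniform convergence of $T$ and
$T^*$ on bounded sets, where $s$ carries the seminorms $\xi\mapsto|A\xi|_0$,
$A\in\lstars$. These seminorms give the usual topology of $s$, since each $A$ is
continuous and $D^q\in\lstars$. Therefore
\[p_{q,B}(T):=\sup_{\xi\in B}\max\{|T\xi|_q,|T^*\xi|_q\},
\qquad q\in\N_0,\quad B\subset s\text{ bounded},\]
is a fundamental system of seminorms for $\tau^*$. In particular, $T\mapsto T\xi$ is a
continuous map $\lstars\to s$ for each $\xi\in s$.

A \emph{Fr\'echet ${}^*$-algebra} is a Fr\'echet space with a ${}^*$-algebra structure
whose multiplication is separately continuous and whose involution is continuous. A
${}^*$-subalgebra of $\lstars$ is \emph{complemented} if it is the range of a continuous
linear projection. As in \cite{C}, subalgebras need not contain the identity operator. For
$F\subset\lstars$ we write $F\subset\cL(\ell_2)$ if every element of $F$ extends to a
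bounded operator on $\ell_2$.

Finally, we need a standard consequence of the Banach--Steinhaus theorem
\cite[Th.~2.17]{R}: a separately continuous bilinear map of Fr\'echet spaces is
continuous. So if $E$ is a Fr\'echet space and $b\colon E\times s\to s$ is such a map,
then for each $q$ there are $r\in\N_0$ and a continuous seminorm $p$ on $E$ with
\begin{equation}\label{eq-joint}
|b(x,\xi)|_q\leq p(x)\,|\xi|_r\qquad(x\in E,\ \xi\in s).
\end{equation}

\section{Fr\'echet subalgebras of $\lstars$}

We keep the terminology of \cite{C}.

\begin{definition}
A Fr\'echet ${}^*$-algebra $E$ is a DN-\emph{algebra} if it has a dominating Hilbert norm
$\|\cdot\|=\sqrt{(\cdot,\cdot)}$ such that
\begin{enumerate}
\item[($\alpha$)] $(xy,z)=(y,x^*z)$ for all $x,y,z\in E$.
\end{enumerate}
It is a $\beta$DN-\emph{algebra} if this norm can be chosen so that, in addition,
\begin{enumerate}
\item[($\beta$)] for each $x\in E$ there is $C_x>0$ with $\|xy\|\leq C_x\|y\|$ for all
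$y\in E$.
\end{enumerate}
\end{definition}

For commutative $E$, the next two statements are Theorems~3.5 and~3.6 of \cite{C}.

\begin{theorem}\label{th-main}
Suppose that the underlying space of a unital Fr\'echet ${}^*$-algebra $E$ is isomorphic
to a nuclear power series space of infinite type. The following conditions are equivalent,
isomorphisms being those of topological ${}^*$-algebras:
\begin{enumerate}[\upshape(i)]
\item $E$ is isomorphic to a complemented ${}^*$-subalgebra of $\lstars$;
\item $E$ is isomorphic to a closed ${}^*$-subalgebra of $\lstars$;
\item $E$ is a $\mathrm{DN}$-algebra.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th-bounded}
For $E$ as in Theorem~\ref{th-main}, the following conditions are equivalent:
\begin{enumerate}[\upshape(i)]
\item $E$ is isomorphic to a complemented ${}^*$-subalgebra $F$ of $\lstars$ with
$F\subset\cL(\ell_2)$;
\item $E$ is isomorphic to a closed ${}^*$-subalgebra $F$ of $\lstars$ with
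$F\subset\cL(\ell_2)$;
\item $E$ is a $\beta\mathrm{DN}$-algebra.
\end{enumerate}
\end{theorem}

Both theorems follow from three lemmas. The first produces the norm.

\begin{lemma}\label{lem-norm}
Let $F$ be a ${}^*$-subalgebra of $\lstars$ that is a Fr\'echet space in the topology
$\tau^*$. Then $F$ is a $\mathrm{DN}$-algebra. If $F\subset\cL(\ell_2)$, then $F$ is a
$\beta\mathrm{DN}$-algebra.
\end{lemma}

\begin{proof}
Applying \eqref{eq-joint} to $(x,\xi)\mapsto x\xi$, we find $m\in\N$ and a continuous
seminorm $p$ on $F$ with $|x\xi|_0\leq p(x)|\xi|_{m-1}$. Put
\begin{equation}\label{eq-product}
(x,y):=\sum_{j\in\N}j^{-2m}\langle xe_j,ye_j\rangle,\qquad\|x\|:=\sqrt{(x,x)}.
\end{equation}
Since $|xe_j|_0\leq p(x)j^{m-1}$, the series converges and $\|\cdot\|$ is continuous. By
the continuity of $x$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-op}
|x\xi|_0\leq\sum_{j\in\N}|\xi_j|\,|xe_j|_0\leq\|x\|\,|\xi|_m\qquad(x\in F,\ \xi\in s).
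\end{equation}
In particular, $\|\cdot\|$ is a norm. Condition ($\alpha$) holds term by term in
\eqref{eq-product}. So does ($\beta$) when $F\subset\cL(\ell_2)$, with $C_x$ any bound for
the operator norm of $x$.

It remains to check domination. By \eqref{eq-CS} and \eqref{eq-op},
\begin{align*}
|x\xi|_q^2&\leq|x\xi|_0\,|x\xi|_{2q}\leq\|x\|\,|\xi|_m\,|x\xi|_{2q},\\
|x^*\xi|_q^2&=\langle\xi,xD^{2q}x^*\xi\rangle\leq|\xi|_0\,\|x\|\,|x^*\xi|_{2q+m},
\end{align*}
where in the second line \eqref{eq-op} is applied to the vector $D^{2q}x^*\xi$. Taking
suprema over a bounded set $B\subset s$ gives
\[p_{q,B}(x)^2\leq\Big(\sup_{\xi\in B}|\xi|_m\Big)\,\|x\|\,p_{2q+m,B}(x).\qedhere\]
\end{proof}

The second lemma is the main step, and it involves no algebra structure.

\begin{lemma}\label{lem-GS}
Let $N\subset\N$ and let $\|\cdot\|=\sqrt{(\cdot,\cdot)}$ be a dominating Hilbert norm on
$E=s(N)$. Then there are continuous linear maps $V\colon E\to s$ and $W\colon s\to E$ such
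that
\begin{equation}\label{eq-VW}
WV=\id_E\quad\text{and}\quad\langle Vx,\xi\rangle=(x,W\xi)\qquad(x\in E,\ \xi\in s).
\end{equation}
\end{lemma}

\begin{proof}
As the norm is continuous and dominating, there are $C>0$ and $r\in\N_0$ with
\[\|x\|\leq C|x|_r\quad\text{and}\quad|x|_0^2\leq C\|x\|\,|x|_r\qquad(x\in E).\]
Apply the Gram--Schmidt process for $(\cdot,\cdot)$ to the vectors $e_n$, $n\in N$, in
increasing order, and let $(f_n)_{n\in N}$ be the resulting orthonormal system.

The coordinates of $f_n$ beyond the $n$-th vanish, so $|f_n|_q\leq n^q|f_n|_0$ for all
$q$. Since $\|f_n\|=1$, we get $|f_n|_0^2\leq C|f_n|_r\leq Cn^r|f_n|_0$, and hence
\begin{equation}\label{eq-growth}
|f_n|_q\leq Cn^{q+r}\qquad(n\in N,\ q\in\N_0).
\end{equation}
For $x\in E$ let $x^{(n)}:=\sum_{k\geq n}x_ke_k$. Since $(e_k,f_n)=0$ for $k\in N$ with
$k<n$, we have
\begin{equation}\label{eq-decay}
|(x,f_n)|=|(x^{(n)},f_n)|\leq C|x^{(n)}|_r\leq Cn^{-q}|x|_{q+r}
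\qquad(n\in N,\ q\in\N_0).
\end{equation}
Now define
\[Vx:=\sum_{n\in N}(x,f_n)e_n,\qquad W\xi:=\sum_{n\in N}\xi_nf_n.\]
Using $\sum_nn^{-2}<4$, we obtain from \eqref{eq-decay} (with $q+1$ in place of $q$) and
from \eqref{eq-growth} that
\[|Vx|_q\leq2C|x|_{q+r+1},\qquad\sum_{n\in N}|\xi_n|\,|f_n|_q\leq2C|\xi|_{q+r+1}.\]
Thus $V$ and $W$ are well defined and continuous. Both $\langle Vx,\xi\rangle$ and
$(x,W\xi)$ equal $\sum_{n\in N}(x,f_n)\overline{\xi_n}$. Finally, $WV$ fixes each $f_n$.
These vectors have the same linear span as the $e_n$, $n\in N$, and this span is dense in
$E$. Hence $WV=\id_E$.
\end{proof}

The third lemma turns such a pair of maps into an embedding.

\begin{lemma}\label{lem-embed}
Let $E$ be a Fr\'echet ${}^*$-algebra with unit $\mathbf 1$ and a scalar product
satisfying \textup{($\alpha$)}. Suppose that continuous linear maps $V\colon E\to s$ and
$W\colon s\to E$ satisfy \eqref{eq-VW}. Then
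\[\Phi(x)\xi:=V(x\cdot W\xi)\qquad(x\in E,\ \xi\in s)\]
defines an isomorphism of $E$ onto a complemented ${}^*$-subalgebra of $\lstars$. If
\textup{($\beta$)} holds, then $\Phi(E)\subset\cL(\ell_2)$.
\end{lemma}

\begin{proof}
From $WV=\id_E$ we get $\Phi(x)\Phi(y)=\Phi(xy)$. By \eqref{eq-VW} and ($\alpha$),
\[\langle\Phi(x)\xi,\eta\rangle=(x\cdot W\xi,W\eta)=(W\xi,x^*\cdot W\eta)
=\langle\xi,\Phi(x^*)\eta\rangle.\]
So $\Phi$ is a ${}^*$-homomorphism into $\lstars$. It is continuous, because
\eqref{eq-joint} applied to $(x,\xi)\mapsto\Phi(x)\xi$ yields
\[p_{q,B}(\Phi(x))\leq\max\{p(x),p(x^*)\}\,\sup_{\xi\in B}|\xi|_r.\]
The linear map $\Psi\colon\lstars\to E$, $\Psi(T):=WTV\mathbf 1$, is evaluation at the
vector $V\mathbf 1$ followed by $W$, so it is continuous too. Moreover,
\[\Psi\Phi(x)=WV(x\cdot WV\mathbf 1)=x.\]
Therefore $\Phi$ is a topological isomorphism onto its range, and $\Phi\Psi$ is a
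continuous projection onto that range.

Assume now ($\beta$). By \eqref{eq-VW} we have $|Vx|_0=\|x\|$. Consequently
$\|W\xi\|^2=\langle VW\xi,\xi\rangle\leq\|W\xi\|\,|\xi|_0$, and so
\[|\Phi(x)\xi|_0=\|x\cdot W\xi\|\leq C_x\|W\xi\|\leq C_x|\xi|_0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th-main} and~\ref{th-bounded}]
In both theorems (i) implies (ii), since the range of a continuous projection is closed,
and (ii) implies (iii) by Lemma~\ref{lem-norm}. Assume (iii). By \eqref{eq-sN} we may
identify the Fr\'echet space $E$ with some $s(N)$. Lemma~\ref{lem-GS} provides $V$ and
$W$, and Lemma~\ref{lem-embed} gives (i).
\end{proof}

Although Lemma~\ref{lem-GS} uses a basis, it is enough to have one in an ambient space.

\begin{corollary}\label{cor-nobasis}
Theorems~\ref{th-main} and~\ref{th-bounded} hold for every unital Fr\'echet
${}^*$-algebra $E$ whose underlying space is isomorphic to a complemented subspace of $s$.
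\end{corollary}

\begin{proof}
Only the construction of $V$ and $W$ has to be adapted. Write $s=E\oplus G$ as a
topological direct sum, and let $\pi$ be the projection onto $E$ along $G$. Extend the
dominating Hilbert norm of $E$ to $s$ by
\[\|x+y\|^2:=\|x\|^2+|y|_0^2\qquad(x\in E,\ y\in G).\]
The extension is a continuous Hilbert norm. Given $q$, choose a continuous seminorm $p'$
on $E$ with $|x|_q^2\leq\|x\|\,p'(x)$. Then, by \eqref{eq-CS},
\[|x+y|_q^2\leq2|x|_q^2+2|y|_q^2\leq2\|x+y\|\,\big(p'(x)+|y|_{2q}\big),\]
so the extension is dominating. Lemma~\ref{lem-GS} with $N=\N$ gives maps
$V_0,W_0\colon s\to s$. Since $G$ is orthogonal to $E$ for the extended scalar product,
the maps $V:=V_0|_E$ and $W:=\pi W_0$ satisfy \eqref{eq-VW}.
\end{proof}

\section{Examples}\label{sec-examples}

Nothing in this section is used above. The first two examples rely on dominating norms
found in \cite{C}.

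\begin{example}
Consider the algebra $H(\C)$ of entire functions, with
$h^*(z):=\overline{h(\overline z)}$. Taylor coefficients identify it with
$\Lambda_\infty(\alpha)$ for $\alpha_j=j$. The norm of $L_2[-1,1]$ is dominating and
satisfies ($\alpha$) and ($\beta$) \cite[proof of Th.~4.1(v)]{C}. Here the Gram--Schmidt
process produces the normalized Legendre polynomials $Q_0,Q_1,\ldots$. With
$n_j=j+\lfloor e^j\rfloor$, the embedding is therefore given by the matrices
\[\langle\Phi(h)e_{n_k},e_{n_j}\rangle=\int_{-1}^1h(t)Q_{k-1}(t)Q_{j-1}(t)\,\mathrm dt
\qquad(j,k\in\N),\]
all other entries being zero.
\end{example}

\begin{example}
Let $K\subset\R^d$ be a compact set for which the algebra $\cE(K)$ of Whitney jets has a
continuous linear extension operator into $C^\infty(\R^d)$. Take a closed cube $L$ with
$K$ in its interior. Multiplying the extensions by a cut-off function shows that $\cE(K)$
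is isomorphic to a complemented subspace of $\cD(L)$, and $\cD(L)\cong s$
\cite[Prop.~31.12]{MV}. The proof of \cite[Th.~4.1(iv)]{C} shows, without using a basis,
that $\cE(K)$ is a $\beta$DN-algebra. By Corollary~\ref{cor-nobasis}, $\cE(K)$ is
isomorphic to a complemented ${}^*$-subalgebra of $\lstars$ contained in $\cL(\ell_2)$.
Thus the assumption of a Schauder basis in \cite[Th.~4.1(iv)]{C} can be dropped.
\end{example}

\begin{example}
The unit cannot be omitted from Theorems~\ref{th-main} and~\ref{th-bounded}. With zero
multiplication, coordinatewise conjugation and the norm $|\cdot|_0$, the space $s$ is a
$\beta$DN-algebra. It has no injective ${}^*$-homomorphism into $\lstars$, where $T^*T=0$
forces $T=0$.
\end{example}

\end{document}
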